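# An elementary proof of the structure theorem for smooth critical points of planar harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Amrani, Granger, Loeb and Tan described a planar harmonic map near a smooth point of its critical set. Their central result is the relation $\mu=j+m^2$ between the complex multiplicity, the order of the critical value curve and the order of the map. They proved it using Milnor fibrations. We give a short elementary proof of their whole theorem. In a suitable coordinate, the relation follows from one application of the chain rule, and the homeomorphisms to the topological model are given by explicit formulas. The same computation gives the multiplicity at non-smooth critical points.

## 1. The theorem and what is new

Let $f$ be a harmonic map from a neighbourhood of $z_0\in\mathbb C$ to $\mathbb C$, with Jacobian $J$. The point $z_0$ is a *smooth critical point* if $J(z_0)=0$ and $\{J=0\}$ is a one-dimensional submanifold near $z_0$. We use the definitions of [3].

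- The *order* $m$ is the lowest degree in the Taylor series of $f-f(z_0)$ at $z_0$.
- The *multiplicity* $\mu$ is the number of points near $z_0$ in a generic nearby fibre of the holomorphic extension of $(\operatorname{Re}f,\operatorname{Im}f)$ to $\mathbb C^2$. It is $\infty$ if $z_0$ is not isolated in its complex fibre.
- Write $f=p+\bar q$ with $p,q$ holomorphic, and put $\psi=p'/q'$. The *natural parametrizations* $\gamma$ of the critical set and $\beta$ of the critical value curve are defined by $\gamma(0)=z_0$, $\psi(\gamma(t))=\psi(z_0)e^{it}$ and $\beta=f\circ\gamma$. The order of $\beta-\beta(0)$ at $t=0$ is denoted $j$.
- A curve has *order-pair* $(j,k)$ if, after analytic changes of parameter and of coordinates, it is $(Cs^j+\cdots,\ C's^k+\cdots)$ with $CC'\neq0$. For $k=\infty$ the second component is zero.

The zero function has order $\infty$, and $\mathbb D$ is the open unit disc. For positive odd integers $d^+,d^-$, define the model map $R$ by
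$$
R(re^{\pm is})=re^{id^\pm s}\qquad(r\ge0,\ 0\le s\le\pi).
$$
Equivalently, $R(re^{i\theta})$ is $re^{id^+\theta}$ for $0\le\theta\le\pi$ and $re^{-id^-\theta}$ for $\pi\le\theta\le2\pi$.

**Theorem 1** ([3, main theorem]). *Let $z_0$ be a smooth critical point of a planar harmonic map $f$.*

**(a)** *The natural parametrization $\beta$ is well defined. It has order-pair $(1,\infty)$ if $j=1$, and $(j,j+1)$ if $1<j<\infty$.*

**(b)** *We have $1\le m\le j\le\infty$ and $\mu=j+m^2$.*

**(c)** *Suppose $\mu<\infty$. There are a neighbourhood $\Delta$ of $z_0$, orientation-preserving homeomorphisms $h_1:(\Delta,z_0)\to(\mathbb D,0)$ and $h_2:(\mathbb C,f(z_0))\to(\mathbb C,0)$, and positive odd integers $d^\pm=2n^\pm-1$ such that $h_2\circ f\circ h_1^{-1}=R$. Up to order,*
$$
(d^+,d^-)=\begin{cases}(m,m)\ \text{ or }\ (m+1,m+1)&\text{if $\mu$ is even},\\ (m-1,m+1)\ \text{ or }\ (m,m+2)&\text{if $\mu$ is odd}.\end{cases}
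$$
*The curve $\beta$ cuts $h_2^{-1}(\mathbb D)$ into two sectors. Points of one have $n^++n^-$ preimages in $\Delta$, and points of the other have $n^++n^--2$.*

### Previous proofs

Lyzzaik [7] found the tangent direction and the shape of $\beta$. He also obtained the topological models, using earlier work with Abu-Muhanna.

El Amrani, Granger, Loeb and Tan [3] determined the order-pair and discovered the relation $\mu=j+m^2$. Their proof of the relation separates a generic case from a degenerate one. The degenerate case uses the curve selection lemma, Ehresmann's theorem, a comparison of Milnor fibres in different neighbourhoods, the Milnor number and the Riemann–Hurwitz formula. They also reprove the models, through nine claims about sectors and the preimage of $\beta$.

I know of no other proof of Theorem 1. Later related work treats the index of singular zeros of $h(z)-\bar z$ [6] and the number and location of preimages [9].

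### What is new

The contribution is the proof. We choose a coordinate in which
$$
f=\operatorname{Re}A+i\operatorname{Re}B,\qquad B'(z)=-zA'(z).
$$
Part (a) is then immediate. Part (b) is a computation of a few lines, with no topology and no case distinction, and it covers $j=\infty$. For (c), we show that $\arg f$ is monotone on each half of a level curve of $|f|$, and write down $h_1$ and $h_2$. Section 5 extends (b) to non-smooth critical points, a case that [3] left for future work.

No result of [3] or [7] is assumed. Besides basic analysis and topology, we use two textbook facts.

**Intersection numbers.** For $P,Q$ in the ring $\mathcal O=\mathbb C\{z,w\}$, both vanishing at the origin, put $I(P,Q)=\dim_{\mathbb C}\mathcal O/(P,Q)$. This equals the multiplicity of the map $(P,Q)$, finite or not (see [2]; the same identification is used in [3]). It satisfies
$$
I(P_1P_2,Q)=I(P_1,Q)+I(P_2,Q),\qquad I\big(w-\varphi(z),Q\big)=\operatorname{ord}Q(z,\varphi(z)),\tag{1}
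$$
where $\varphi(0)=0$ and infinite values are allowed (see [2], or [5, §3.3] for the algebraic version).

**One-manifolds.** A compact smooth one-manifold with boundary is a finite disjoint union of circles and closed arcs [8, Appendix].

Several ideas have antecedents. On the critical curve, the identity $B'=-zA'$ is a form of Lyzzaik's tangent formula [7, Lemma 2.3]. Differentiating along the branches of a curve is the device in the usual proof of Teissier's lemma; see [1]. Slicing a map by the levels of $|f|$ is the idea behind Fukuda's cone structure theorem [4]. The proof in [3] counts preimages of the tangent line to $\beta$, and we count preimages of the normal line.

## 2. The coordinate, and proof of (a)

We may make holomorphic changes of coordinate in the source, and translations and rotations in the target. These preserve $m$, $\mu$ and orientations. They also preserve the natural parameter $t$, since a rotation only multiplies $\psi$ by a constant.

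So let $z_0=0$ and $f(0)=0$, and write
$$
f=\operatorname{Re}A+i\operatorname{Re}B
$$
with $A,B$ holomorphic and $A(0)=B(0)=0$. Since $J\not\equiv0$, the map $f$ is not constant. After rotating by a right angle if necessary, $m=\operatorname{ord}A\le\operatorname{ord}B$. Then $\sigma=-B'/A'$ is holomorphic at $0$, and the Cauchy–Riemann equations give
$$
J=\operatorname{Im}\big(A'\,\overline{B'}\big)=|A'|^2\operatorname{Im}\sigma .
$$

The origin is not isolated in $\{J=0\}$, so $\sigma(0)$ is real, say $\sigma(0)=\tan\alpha$. Replacing $f$ by $e^{i\alpha}f$ replaces $A'$ and $B'$ by
$$
(\cos\alpha+\sigma\sin\alpha)A'\qquad\text{and}\qquad(\sin\alpha-\sigma\cos\alpha)A'.
$$
The first bracket is nonzero at $0$ and the second vanishes there. We may therefore assume $\sigma(0)=0$.

Since $J\not\equiv0$, we have $\sigma=z^k$ in a suitable local coordinate, for some $k\ge1$. The critical set $\{\operatorname{Im}z^k=0\}$ is a union of $k$ lines, so smoothness forces $k=1$. Thus, with $z=x+iy$,
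$$
B'(z)=-zA'(z),\qquad \operatorname{ord}A=m,\qquad J=y\,|A'(z)|^2.\tag{2}
$$

The critical set is now the real axis. From $p=(A+iB)/2$ and $q=(A-iB)/2$ we get $\psi=(1-iz)/(1+iz)$. Hence $\gamma(t)=-\tan(t/2)$, and $\beta$ is an analytic reparametrization of the curve $x\mapsto f(x)$.

Write $f(x)=a(x)+ib(x)$ for real $x$. By (2), $b'(x)=-xa'(x)$. Hence
$$
j=\operatorname{ord}a\ge\operatorname{ord}A=m\ge1.
$$
If $j<\infty$, then for some real $c\ne0$,
$$
a(x)=cx^j+\cdots,\qquad b(x)=-\frac{cj}{j+1}\,x^{j+1}+\cdots.\tag{3}
$$
This is the order-pair $(j,j+1)$. If $j=1$, the curve is an analytic graph $v=G(u)$, and the coordinates $(u,v-G(u))$ give the order-pair $(1,\infty)$. This proves (a) and the inequalities in (b). ∎

## 3. Proof that $\mu=j+m^2$

For a power series $F$, let $F^*$ be the series with conjugate coefficients. In the coordinates $z=x+iy$, $w=x-iy$ of $\mathbb C^2$, the holomorphic extension of $2f$ has components
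$$
P(z,w)=A(z)+A^*(w),\qquad Q(z,w)=B(z)+B^*(w).
$$
So $\mu=I(P,Q)$. Also $P(x,x)=2a(x)$, so $j=\operatorname{ord}P(z,z)$.

Write $A(z)=\xi(z)^m$ and $-A^*(w)=\eta(w)^m$, where $\xi$ and $\eta$ have simple zeros at $0$. Then $P=\prod_{\zeta^m=1}(\xi(z)-\zeta\eta(w))$. Applying the implicit function theorem to each factor gives
$$
P=\text{unit}\cdot\prod_{\nu=1}^m\big(w-\varphi_\nu(z)\big),\qquad\varphi_\nu(0)=0.\tag{4}
$$

Let $\varphi$ be one of the $\varphi_\nu$. Differentiating $P(z,\varphi(z))=0$ gives $(A^*)'(\varphi)\,\varphi'=-A'(z)$. So, by (2),
$$
\frac{d}{dz}\,Q(z,\varphi(z))=-zA'(z)-\varphi\cdot(A^*)'(\varphi)\,\varphi'=\big(\varphi(z)-z\big)A'(z).\tag{5}
$$
Since $Q(0,0)=0$ and $\operatorname{ord}A'=m-1$, it follows that
$$
\operatorname{ord}Q(z,\varphi(z))=m+\operatorname{ord}\big(z-\varphi(z)\big).
$$
Summing over the $m$ branches and using (1) and (4), we obtain
$$
\mu=m^2+\sum_{\nu=1}^m\operatorname{ord}\big(z-\varphi_\nu(z)\big)=m^2+\operatorname{ord}P(z,z)=m^2+j .
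$$
Every step remains valid when an order is infinite. This proves (b). ∎

## 4. Proof of (c)

Assume $\mu<\infty$, so that $j<\infty$. Replacing $f$ by $-f$ preserves (2), so we may assume $c>0$ in (3). For small real $x\ne0$, put $\tau(x)=\arctan\big(b(x)/a(x)\big)$. By (3),
$$
x^ja(x)>0,\qquad x\,\tau(x)<0,\qquad x\,\frac{d}{dx}|f(x)|>0.\tag{6}
$$
Let $V$ be a closed disc about $0$ in the coordinate $\xi=A^{1/m}$. Take it so small that $A'\neq0$ on $V\setminus\{0\}$ and (6) holds at all real points of $V\setminus\{0\}$.

### Step 1. The zeros of $\operatorname{Re}f$

Since $\operatorname{Re}f=\operatorname{Re}\xi^m$, its zero set in $V$ consists of $m$ smooth curves through $0$ with distinct tangents. They form $2m$ arcs from $0$ to $\partial V$, which we call *rays*.

By (6), the rays meet the real axis only at $0$. Let $N^\pm$ be the number of rays in the half-plane $\pm y\ge0$. At least $m-1$ of the curves are transverse to the real axis, and each of these has one ray on each side. Therefore
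$$
N^++N^-=2m,\qquad N^\pm\ge m-1.\tag{7}
$$

Away from $0$, we have $J\ne0$ on each ray, so $f$ immerses the ray in the imaginary axis. Hence $|f|$ increases strictly from $0$ along each ray. In particular, $f$ has no zero in $V\setminus\{0\}$.

Fix a disc $D=\{|z|\le\delta\}$ in the interior of $V$ and a number $\varepsilon$ with $0<\varepsilon<\min_{\partial D}|f|$. For $0<r\le\varepsilon$, put
$$
H^\pm=\{z\in D\setminus\{0\}:\ \pm y\ge0\},\qquad \Gamma_r^\pm=\{z\in H^\pm:\ |f(z)|=r\}.
$$
On each ray, $|f|$ takes the value $r$ exactly once, and does so before the ray reaches $\partial D$. So $\operatorname{Re}f$ has exactly $N^\pm$ zeros on $\Gamma_r^\pm$.

### Step 2. The level curves of $|f|$

By (6), exactly two real points of $D$ satisfy $|f|=r$. Call them $x_0(r)>0$ and $x_1(r)<0$. They depend continuously on $r$.

The set $H^\pm$ is simply connected, so $f$ has a continuous argument $\theta^\pm$ on it. We normalize it by $\theta^\pm=\tau$ on the positive real axis. On the negative real axis, $\theta^\pm=\tau+M^\pm\pi$ for an integer $M^\pm$. Since $a$ has sign $(-1)^j$ there, $M^\pm\equiv j\pmod2$.

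**Lemma.** *The set $\Gamma_r^\pm$ is a single arc from $x_0(r)$ to $x_1(r)$, along which $\theta^\pm$ increases strictly. Moreover $M^\pm=N^\pm$.*

*Proof.* Let $\rho=|f|$. The vector field $T=(-\rho_y,\rho_x)$ is tangent to the levels of $\rho$. The formula for the Jacobian in polar coordinates gives
$$
d\theta^\pm(T)=\rho_x\theta^\pm_y-\rho_y\theta^\pm_x=J/\rho=y\,|A'|^2/\rho.\tag{8}
$$
So $T\ne0$ off the real axis. On the real axis, $T$ is transverse to the axis by (6).

The set $\Gamma_r^\pm$ is compact and misses $\partial D$. It is therefore a compact one-manifold whose boundary is $\{x_0(r),x_1(r)\}$. Orient it by $\pm T$. By (8), $\theta^\pm$ increases strictly along each component, so no component is a circle. Hence $\Gamma_r^\pm$ is a single arc. It starts at $x_0(r)$, because $\rho_x>0$ there, so that $\pm T$ points into $H^\pm$.

Thus $\theta^\pm$ maps $\Gamma_r^\pm$ bijectively onto the interval
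$$
\big[\,\tau(x_0),\ \tau(x_1)+M^\pm\pi\,\big],\qquad\text{where }-\tfrac\pi2<\tau(x_0)<0<\tau(x_1)<\tfrac\pi2.\tag{9}
$$
These inequalities force $M^\pm\ge0$, and show that the interval contains exactly $M^\pm$ odd multiples of $\pi/2$. Those values correspond to the zeros of $\operatorname{Re}f$ on $\Gamma_r^\pm$. By Step 1, $M^\pm=N^\pm$. ∎

### Step 3. The exponents

By the lemma and (b), $N^\pm\equiv j\equiv\mu+m\pmod 2$. With (7), this gives
$$
N^+=N^-=m\ \text{ if $\mu$ is even},\qquad\{N^+,N^-\}=\{m-1,m+1\}\ \text{ if $\mu$ is odd}.
$$
Let $\kappa\in\{0,1\}$ be the parity of $j$. Define integers $n^\pm\ge1$ by
$$
N^\pm=\kappa+2(n^\pm-1).
$$
Then $d^\pm=2n^\pm-1$ is whichever of $N^\pm$ and $N^\pm+1$ is odd. This gives exactly the pairs listed in (c).

### Step 4. The homeomorphisms

For $0<r\le\varepsilon$, the two critical values of modulus $r$ have arguments
$$
\alpha_0(r)=\tau(x_0(r)),\qquad\alpha_1(r)=\tau(x_1(r))+\kappa\pi .
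$$
By (9), $\alpha_0<\alpha_1<\alpha_0+2\pi$. Let $g_r$ be the increasing homeomorphism of $\mathbb R$ that satisfies
$$
g_r(\alpha_0+2\pi l)=2\pi l,\qquad g_r(\alpha_1+2\pi l)=\pi+2\pi l\qquad(l\in\mathbb Z)
$$
and is affine between these points. For $r>\varepsilon$, put $g_r=g_\varepsilon$. Define $h_1(0)=h_2(0)=0$ and
$$
h_2(re^{i\theta})=\frac r\varepsilon\,e^{ig_r(\theta)},\qquad\qquad h_1(z)=\frac r\varepsilon\exp\Big(\pm\frac{i\,g_r(\theta^\pm(z))}{d^\pm}\Big)\quad\text{for }z\in\Gamma_r^\pm .
$$

The maps $g_r$ commute with translation by $2\pi$, and both $g_r(\theta)$ and $g_r^{-1}(\theta)$ are continuous in $(r,\theta)$. So $h_2$ is an orientation-preserving homeomorphism of $\mathbb C$. It sends the part of $\beta$ of modulus less than $\varepsilon$ onto $(-1,1)$.

The interval (9) equals $[\alpha_0,\ \alpha_1+2\pi(n^\pm-1)]$, and $g_r$ maps it onto $[0,d^\pm\pi]$. So $h_1$ maps $\Gamma_r^+$ and $\Gamma_r^-$ bijectively onto the upper and lower closed semicircles of radius $r/\varepsilon$. The two formulas agree on the real axis: both send $x_0(r)$ to $r/\varepsilon$ and $x_1(r)$ to $-r/\varepsilon$. Also $h_1$ is continuous at $0$, since $|h_1|=|f|/\varepsilon$.

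Thus $h_1$ is a continuous bijection from the compact set $\{z\in D:|f|\le\varepsilon\}$ onto $\overline{\mathbb D}$, and hence a homeomorphism. It maps the open neighbourhood $\Delta=\{z\in D:|f|<\varepsilon\}$ of $0$ onto $\mathbb D$.

The formulas give $R\circ h_1=h_2\circ f$. The map $f$ preserves orientation where $y>0$, the map $R$ preserves it on the upper half-disc, and $h_2$ preserves it everywhere. So $h_1$ preserves orientation too.

Finally, let $0<r<1$ and $\vartheta\in(0,\pi)\cup(\pi,2\pi)$. The preimages of $re^{i\vartheta}$ under $R$ in the upper or lower half-disc correspond to the integers $l$ with
$$
0<\vartheta+2\pi l<(2n^\pm-1)\pi.
$$
There are $n^\pm$ such integers if $\vartheta<\pi$, and $n^\pm-1$ if $\vartheta>\pi$. Adding the two halves gives the preimage counts. This completes the proof of Theorem 1. ∎

## 5. Two by-products

**Every admissible triple occurs.** Any holomorphic germ $A$ of order $m\ge1$ defines, through (2), a harmonic map with a smooth critical point. Take $A=iz^m+z^j$ if $m\le j<\infty$, and $A=iz^m$ if $j=\infty$. Then $a(x)=x^j$ or $a=0$, respectively. So every triple $(m,j,\mu)$ allowed by (b) occurs, as was shown in [3] by a different construction.

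**Non-smooth critical points.** Suppose only that $z_0$ is critical and $J\not\equiv0$. By Section 2, the critical set near $z_0$ consists of $z_0$ and $k\ge0$ smooth analytic curves through it. The case $k=0$ is the case $\sigma(0)\notin\mathbb R$. I have not seen the following formula in the literature.

**Theorem 2.** *Let $j_1,\dots,j_k$ be the orders of $f-f(z_0)$ along these curves, in regular parametrizations. Then*
$$
\mu=m^2+j_1+\dots+j_k .
$$

*Proof.* The factorization (4) is unchanged. With $B'=-\sigma A'$, equation (5) becomes
$$
\frac d{dz}\,Q(z,\varphi(z))=\big(\sigma^*(\varphi(z))-\sigma(z)\big)A'(z).
$$
Hence
$$
\mu=m^2+\sum_{\nu=1}^m\operatorname{ord}\big(\sigma^*(\varphi_\nu(z))-\sigma(z)\big).
$$
If $\sigma(0)\notin\mathbb R$, every order in the sum is zero, and $\mu=m^2$.

Otherwise we may take $\sigma=z^k$, as in Section 2. Since $\varphi^k-z^k=\prod_{\omega^k=1}(\varphi-\omega z)$, the factorization (4) gives
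$$
\mu=m^2+\sum_{\omega^k=1}\operatorname{ord}P(z,\omega z).
$$
The critical curves are the $k$ lines $\bar z=\omega z$ with $\omega^k=1$. On such a line, $P(z,\omega z)=2\operatorname{Re}f(z)$. Also $\sigma$ is real there, so $d\operatorname{Im}f=-\sigma\,d\operatorname{Re}f$ along the line. Thus $\operatorname{ord}P(z,\omega z)$ is the order of $f$ along that line. ∎

## References

[1] P. Cassou-Noguès and A. Płoski, *Invariants of plane curve singularities and Newton diagrams*, arXiv:1207.1600.

[2] T. de Jong and G. Pfister, *Local Analytic Geometry*, Vieweg, 2000.

[3] M. El Amrani, M. Granger, J.-J. Loeb and L. Tan, *Smooth critical points of planar harmonic mappings*, arXiv:1407.3403.

[4] T. Fukuda, *Local topological properties of differentiable mappings I*, Invent. Math. 65 (1981), 227–250.

[5] W. Fulton, *Algebraic Curves*, Benjamin, 1969.

[6] R. Luce and O. Sète, *The index of singular zeros of harmonic mappings of anti-analytic degree one*, arXiv:1701.03847.

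[7] A. Lyzzaik, *Local properties of light harmonic mappings*, Canad. J. Math. 44 (1992), 135–153.

[8] J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.

[9] O. Sète and J. Zur, *Number and location of pre-images under harmonic mappings in the plane*, Ann. Fenn. Math. 46 (2021), 225–247.
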